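\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\def\E{{\mathbb E}}
\def\R{{\mathbb R}}
\def\P{{\mathbb P}}
\def\ep{\varepsilon}
\def\bP{\bar\Phi}

\begin{document}

\title[Kolmogorov's problem for finite intervals]
{Kolmogorov's problem on the normal law \\ for finite intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kolmogorov conjectured, and Rossberg proved, that an infinitely divisible
distribution function which coincides with the standard normal one on
a half-line is normal. We show that a finite interval is enough, for example
$[-4,4]$, and determine, up to an absolute factor, how long such an interval
has to be in terms of its position. Moreover, the Kolmogorov distance from
any infinitely divisible law to the normal law is at most a constant multiple
of the deviation on this interval. As a consequence, the central limit theorem
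for an arbitrary infinitesimal array holds as soon as it holds on $[-4,4]$.
\end{abstract}

\maketitle

\section{{\bf Introduction}}

\noindent
A distribution function $F$ is called infinitely divisible, if it is
an $n$-fold convolution power for every $n$. By Khinchin's theorem, these are
exactly the limit laws for sums of independent, uniformly small random
variables. The basic example is the standard normal distribution function
$$
\Phi(x) = \int_{-\infty}^x \varphi(y)\,dy, \qquad
\varphi(y) = \frac{1}{\sqrt{2\pi}}\,e^{-y^2/2}.
$$
A question going back to Kolmogorov asks how much of $\Phi$ one has to know
in order to recognize it within this class.

\vskip5mm
{\bf Definition.} A set $I \subset \R$ is a {\it set of uniqueness}, if
$\Phi$ is the only infinitely divisible distribution function $F$ such that
$F(x) = \Phi(x)$ for all $x \in I$.

\vskip5mm
Kolmogorov's conjecture that a half-line is a set of uniqueness was confirmed
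by Rossberg \cite{R1} in 1974. Ibragimov \cite{I} then replaced $\Phi$ with
other infinitely divisible laws whose characteristic functions are analytic
in a half-plane. Further results in this direction are described by Ostrovskii
and Ulanovskii \cite{O-U} and by Rossberg \cite{R2}, cf. also \cite{R-S2}.

These theorems use the knowledge of a whole tail of $F$. It allows one to
continue the characteristic function to a half-plane and to apply the theory
of analytic functions. If $F$ is only given on a finite interval, this approach
is not available: a priori, $F$ may have no moments, and it may have atoms
outside the interval. To the best of our knowledge, it has remained open
whether any bounded set is a set of uniqueness. Our first result
answers this question.

\vskip5mm
{\bf Theorem 1.1.} {\sl If $F$ is infinitely divisible and $F(x) = \Phi(x)$
for $|x| \leq 4$, then $F = \Phi$.}

\vskip5mm
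No symmetry, smoothness or moment assumption is made here. On the other hand,
the statement becomes false if $4$ is replaced with $0.47$. Thus, the size of
the interval matters, and so does its position. Both effects may be described
within an absolute factor.

\vskip5mm
{\bf Theorem 1.2.} {\sl There is an absolute constant $L$ with the following
property. Let $I$ be a compact interval of length $|I|$, at distance
$d \geq 0$ from the origin. If
\begin{equation}
|I| \geq L\,(1+d), \tag{1.1}
\end{equation}
then $I$ is a set of uniqueness. If $|I| \leq \frac{1}{4}\,(1+d)$, then it is not.}

\vskip5mm
Every half-line contains an interval satisfying (1.1), so Rossberg's theorem
is a particular case. Our proof does not rely on it.

It turns out that the uniqueness is stable, with no loss in the order of
approximation. Let us call $I$ {\it admissible}, if $I = [-4,4]$, or if $I$ is
a compact interval satisfying (1.1).

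\vskip5mm
{\bf Theorem 1.3.} {\sl For any admissible interval $I$, there is a constant
$C_I$ such that, for all infinitely divisible $F$,
\begin{equation}
\sup_{x \in \R}\, |F(x) - \Phi(x)| \, \leq \,
C_I\, \sup_{x \in I}\, |F(x) - \Phi(x)|. \tag{1.2}
\end{equation}}

\vskip2mm
Kolmogorov's problem is closely related to the continuation of convergence in
the central limit theorem. Rossberg and Siegel \cite{R-S1} showed that, for
normalized sums of independent identically distributed random variables,
convergence to $\Phi$ on a half-line implies convergence everywhere, and
Riedel \cite{Ri} extended this to triangular arrays. We refer to \cite{R2}
for a survey. Using (1.2), one may replace the half-line with a finite interval.

\vskip5mm
{\bf Theorem 1.4.} {\sl For each $n$, let $X_{n1},\dots,X_{nk_n}$ be
independent random variables, with $\max_k \P\{|X_{nk}| > \ep\} \rightarrow 0$
as $n \rightarrow \infty$ for every $\ep > 0$. Let $F_n$ be the distribution
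function of $\sum_k X_{nk} - a_n$, where $a_n \in \R$. If
$F_n(x) \rightarrow \Phi(x)$ for all $x$ in an admissible interval, then
$F_n(x) \rightarrow \Phi(x)$ for all $x \in \R$.}

\vskip5mm
For identically distributed summands, the rate of convergence is inherited
from the interval as well, up to a term of order $n^{-2/3}$ (Theorem 10.1).

Behind the proofs is the classical fact that an infinitely divisible law with
vanishing fourth cumulant is normal (cf. e.g. \cite{Ar}). We localize it by
means of compactly supported test functions $g$, for which $\E\,g(Z+y)$, with
$Z$ standard normal, has a global extremum of the fourth order at $y = 0$.
This shows that $\Phi$ is isolated among the infinitely divisible laws which
agree with it on a given interval. A separate argument with Laplace transforms
shows that agreement on a long interval brings $F$ close enough to $\Phi$.
The linear bound (1.2) requires in addition a maximum principle for
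an equation of Stein type.

We use the L\'evy--Khinchin formula and its standard consequences, as in
Sato \cite{S}. Apart from this, the proofs of Theorems 1.1--1.3 are
self-contained. The paper is divided as follows:

\vskip2mm
1. Introduction

2. Basic properties of infinitely divisible distributions

3. Examples with short intervals

4. Test functions supported on a unit interval

5. Removing large jumps

6. Long intervals and Laplace transforms

7. The interval $[-4,4]$

8. Bounds on the Kolmogorov distance

9. Proof of Theorems 1.1--1.3

10. Central limit theorem on a finite interval

\vskip2mm
Throughout, $Z$ is a standard normal random variable, $f_0(t) = e^{-t^2/2}$,
and $\bP = 1 - \Phi$. We denote by $C$ positive absolute constants which may
vary from place to place. The constants in the $O$-notation are absolute, too.

\vskip5mm
\section{{\bf Basic Properties of Infinitely Divisible Distributions}}

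\noindent
From now on, $X$ has an infinitely divisible distribution function $F$, with
characteristic function $f = e^\psi$, where
$$
\psi(t) = ibt - \frac{\sigma^2 t^2}{2} +
\int \big(e^{ity} - 1 - ity\,1_{\{|y| \leq 1\}}\big)\,d\nu(y)
$$
and $\nu$ is the L\'evy measure. Put
$$
c_1 = b, \quad c_2 = \sigma^2 - 1 + \int_{|y| \leq 1} y^2\,d\nu, \quad
c_3 = \int_{|y| \leq 1} y^3\,d\nu, \quad c_4 = \int \min(y^4,1)\,d\nu.
$$
We measure the deviation from normality by
$$
N = N(F) = |c_1| + |c_2| + |c_3| + c_4.
$$
Clearly, $N = 0$ if and only if $F = \Phi$.

For bounded smooth functions $G$, consider the linear functional
$$
A(G) = b\,G'(0) + \frac{\sigma^2 - 1}{2}\,G''(0) +
\int \big(G(y) - G(0) - yG'(0)\,1_{\{|y| \leq 1\}}\big)\,d\nu(y).
$$
It vanishes on constants, and
\begin{equation}
A(G) = \int G\,d\nu, \quad {\rm if} \ \ G(0) = G'(0) = G''(0) = 0. \tag{2.1}
\end{equation}
In general, by Taylor's formula,
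\begin{equation}
\Big|A(G) - \sum_{j=1}^3 \frac{c_j}{j!}\,G^{(j)}(0)\Big| \, \leq \,
c_4\,\Big(2\sup_\R |G| + \frac{1}{24}\max_{[-1,1]} |G^{(4)}|\Big). \tag{2.2}
\end{equation}
The value of $A$ on the function $y \mapsto e^{ity}$ is
$D(t) = \psi(t) + t^2/2$. Hence, by Fubini's theorem, for any Schwartz
function $w$,
\begin{equation}
A(G) = \int D(t)\, w(t)\,dt, \quad {\rm if} \ \
G(y) = \int e^{ity}\, w(t)\,dt. \tag{2.3}
\end{equation}

\vskip5mm
{\bf Lemma 2.1.} {\sl We have $f - f_0 = \rho D$, where
$\rho = \int_0^1 f_0\, e^{sD}\,ds$. Moreover,
$$
|D(t)| \leq N\,(2 + t^4), \qquad |\rho| \leq \max(|f|,f_0), \qquad
|\rho - f_0| \leq |D|.
$$}

{\bf Proof.} The identity follows from $f = f_0\, e^D$, and the first bound
from (2.2). For the other two, note that
$|f_0\, e^{sD}| = |f|^s f_0^{1-s} \leq \max(|f|,f_0) \leq 1$ for
$0 \leq s \leq 1$. In particular, the derivative of $f_0\, e^{sD}$ in $s$ is
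bounded by $|D|$.
\qed

\vskip5mm
If $\nu$ has a bounded support, all exponential moments of $X$ are finite.
In this case we also use the Kolmogorov measure
$dK = \sigma^2\, d\delta_0 + y^2\,d\nu$, whose total mass is ${\rm Var}(X)$.
The next identity is known from Stein's method, where $z/K(\R)$ is called
the zero-bias density (Goldstein and Reinert \cite{G-R}; for infinitely
divisible laws see Arras and Houdr\'e \cite{A-H}). We recall the short argument.

\vskip5mm
{\bf Lemma 2.2.} {\sl Let $\nu$ be supported on $[-R,R]$, and let $X$ be
non-degenerate with mean $a$. Put $z(x) = \E\,(X-a)\,1_{\{X > x\}}$. Then
$z/K(\R)$ is the density of $X + \xi$ for some random variable $\xi$ with
$|\xi| \leq R$. If $\sigma > 0$, then for all $x$,
\begin{equation}
z(x) = \int \frac{F(x) - F(x-y)}{y}\,dK(y). \tag{2.4}
\end{equation}}

Here and below, a difference quotient at $y=0$ is understood as the derivative.

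\vskip2mm
{\bf Proof.} Take $\xi = UY$, where $X,U,Y$ are independent, $U$ is uniform
on $(0,1)$, and $Y$ has distribution $K/K(\R)$. Since
$\psi'(t) = ia - t K(\R)\, \E\,e^{it\xi}$, we have, for $t \neq 0$,
$$
\int e^{itx} z(x)\,dx = \E\,(X-a) \int_a^X e^{itx}\,dx =
-\frac{f'(t) - ia f(t)}{t} = K(\R)\,\E\,e^{it(X + \xi)}.
$$
For (2.4), note that $X + Uy$ has density $(F(x) - F(x-y))/y$, and that
both sides are continuous when $\sigma > 0$.
\qed

\vskip5mm
As a consequence, the distribution of $X$ cannot have deep and long gaps, even
after an exponential change of measure.

\vskip5mm
{\bf Lemma 2.3.} {\sl Let $\nu$ be supported on $[-R,R]$. Given $\theta \in \R$,
put $Q_r(x) = \E\,e^{\theta X}\, 1_{\{|X - x| \leq r\}}$. Then, whenever
$x_1 < x_2 < x_3$,
$$
Q_{3R}(x_2) \geq \min\{Q_R(x_1),Q_R(x_3)\}.
$$}

{\bf Proof.} The probability measure proportional to $e^{\theta x} dF(x)$ is
infinitely divisible with L\'evy measure $e^{\theta y} d\nu(y)$. So, we may
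assume that $\theta = 0$. The degenerate case is obvious. Otherwise,
$z$ is non-decreasing on $(-\infty,a)$ and non-increasing on $(a,\infty)$.
Hence $z(x+2R) - z(x-2R)$ is non-negative for $x < a - 2R$, non-increasing for
$|x-a| < 2R$, and non-positive for $x > a + 2R$. Therefore, the function
$Q(x) = \P\{|X + \xi - x| \leq 2R\}$ is unimodal. It remains to note that
$Q_R \leq Q \leq Q_{3R}$.
\qed

\vskip5mm
\section{{\bf Examples with Short Intervals}}

\noindent
The negative part of Theorem 1.2 rests on an elementary construction.

\vskip5mm
{\bf Proposition 3.1.} {\sl Let $\alpha < \beta$, $p = \Phi(\alpha)$, and
$m = \Phi(\beta) - \Phi(\alpha)$. If
\begin{equation}
m \leq p \log(1/p), \tag{3.1}
\end{equation}
then there is a shifted compound Poisson distribution function which equals
$\Phi$ on $[\alpha,\beta]$ and has no atoms there. The condition $(3.1)$ is
fulfilled when $\bP(\beta) \geq \bP(\alpha)^2$.}

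\vskip5mm
{\bf Proof.} Fix $x_0 < 2\alpha - \beta$, and let $\zeta$ be distributed as $Z$
conditioned on $[\alpha,\beta]$. Let $X$ be the sum of $x_0$ and of two
independent compound Poisson variables. The first one has rate $m/p$ and jumps
distributed as $\zeta - x_0$. The second one has rate $\log(1/p) - m/p \geq 0$
and jumps of size $\beta - x_0 + 1$.

With probability $p$ there are no jumps, and then $X = x_0 < \alpha$. With
probability $m$ there is exactly one jump, which is of the first type, and
then $X$ is distributed as $\zeta$. In all other cases $X > \beta$, since
$2\alpha - x_0 > \beta$. This proves the first claim.

For the second one, put $u = \bP(\alpha) = 1-p$. Then
$m \leq u - u^2 = pu \leq p\log(1/p)$.
\qed

\vskip5mm
{\bf Example 3.2.} For the interval $[-0.47,0.47]$ we have $p = 0.319...$,
$m = 0.361...$, and $p\log(1/p) = 0.364...$ Hence, it is not a set of uniqueness.

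\vskip5mm
{\bf Corollary 3.3.} {\sl If $|I| \leq \frac{1}{4}\,(1+d)$, then $I$ is not
a set of uniqueness.}

\vskip5mm
{\bf Proof.} By symmetry, let $I = [\alpha,\beta]$ with $\beta \geq |\alpha|$.
If $\alpha < 0$, then $\alpha \geq -\frac{1}{8}$ and $\beta \leq \frac{1}{4}$,
so that $\bP(\beta) > 0.4 > \bP(\alpha)^2$. If $\alpha \geq 0$, then
$1 + \beta \leq \frac{5}{4}\,(1+\alpha)$. We use the standard bounds
$\varphi(x) \leq (1+x)\,\bP(x)$ and $\bP(x) \leq \frac{1}{2}\,e^{-x^2/2}$
for $x \geq 0$. They give
$$
\log \frac{\bP(\alpha)}{\bP(\beta)} \leq \int_\alpha^\beta (1+x)\,dx \leq
\frac{9}{32}\,(1+\alpha)^2 \leq \frac{\alpha^2}{2} + \log 2 \leq
\log \frac{1}{\bP(\alpha)}.
$$
The third step is Cauchy's inequality combined with
$2 + \frac{1}{\log 2} < \frac{32}{9}$. In both cases Proposition 3.1 applies.
\qed

\vskip5mm
\section{{\bf Test Functions Supported on a Unit Interval}}

\noindent
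Here we show that examples of this kind cannot come close to the normal law.
Fix $\alpha \geq 0$. In this section, $B$ stands for various quantities of
the form $e^{C(1+\alpha)^2}$.

Choose once and for all a $C^\infty$-smooth probability density $k$ supported
on $[0,1]$, and define
$$
H(y) = e^{-y^2/2} \int e^{xy}\, k(x - \alpha)\,dx, \qquad
g_j(x) = (-1)^j\,\frac{k^{(j)}(x - \alpha)}{\varphi(x)}, \quad 0 \leq j \leq 4.
$$
The functions $g_j$ are supported on $[\alpha,\alpha+1]$, and integration by
parts gives $\E\,g_j(Z+y) = y^j H(y)$. Write $g_j(x) = \int e^{itx} w_j(t)\,dt$.
By (2.3),
\begin{equation}
A(y^j H) = \int w_j\, f_0\, D\,dt. \tag{4.1}
\end{equation}
The derivatives of $g_j$ up to order 10 are bounded by $B$, and therefore
\begin{equation}
\int |g_j'(x)|\,dx + \int (2 + t^4)^2\, |w_j(t)|\,dt \leq B. \tag{4.2}
\end{equation}
Due to the positivity of $\nu$, the five numbers (4.1) control $N$.

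\vskip5mm
{\bf Lemma 4.1.} {\sl We have $N \leq B M$, where
$M = \max_{0 \leq j \leq 4} |A(y^j H)|$.}

\vskip5mm
{\bf Proof.} The function $H$ is positive, $H(0) = 1$, and
$(1 + y^4)\, H(y) \leq B$ on the real line. On $[-1,1]$ we have $H \geq 1/B$,
and the first four derivatives of $H$ are bounded by $B$.

For $0 \leq j \leq 3$, let $P_j$ be the Taylor polynomial of order 3 for
$y^j/H(y)$ at zero. Its coefficients are bounded by $B$, so that
$|A(P_j H)| \leq BM$. In addition, $|P_j(y) H(y) - y^j| \leq B y^4$ for
$|y| \leq 1$, while $|P_0(y)| \leq B y^4$ for $|y| \geq 1$. Hence,
if $B_1 = e^{C(1+\alpha)^2}$ with $C$ large enough,
$$
G(y) \equiv 1 - P_0(y) H(y) + B_1\, y^4 H(y) \geq \min(y^4,1), \quad y \in \R.
$$
Since $G$ vanishes at zero to the fourth order, (2.1) yields
$c_4 \leq A(G) \leq BM$. Now, apply (2.2) to $P_j H$ with $j = 1,2,3$.
It gives $|c_j| \leq |A(P_j H)| + Bc_4 \leq BM$.
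\qed

\vskip5mm
{\bf Proposition 4.2.} {\sl If $|F - \Phi| \leq \Delta$ on $[\alpha,\alpha+1]$,
$\alpha \geq 0$, then, with some absolute constant $C_0$,
$$
N \leq e^{C_0 (1+\alpha)^2}\,(\Delta + N^2).
$$}

{\bf Proof.} By Lemma 2.1 and (4.1),
$$
-\int g_j'\,(F - \Phi)\,dx = \int w_j\,(f - f_0)\,dt =
A(y^j H) + \int w_j\,(\rho - f_0)\,D\,dt,
$$
where $|(\rho - f_0) D| \leq N^2 (2 + t^4)^2$. By (4.2),
$M \leq B(\Delta + N^2)$, and we apply Lemma 4.1.
\qed

\vskip5mm
Thus, if $\Delta = 0$, then either $F = \Phi$ or $N \geq e^{-C_0(1+\alpha)^2}$.
In the next two sections we rule out the second possibility for long intervals.

\vskip5mm
\section{{\bf Removing Large Jumps}}

\noindent
Given $R \geq 1$, represent $X$ as the sum of three independent random
variables, $X = X' + Y_+ + Y_-$. Here $Y_+$ and $Y_-$ are compound Poisson, with
L\'evy measures obtained by restricting $\nu$ to $(R,\infty)$ and $(-\infty,-R)$.
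Denote by $n_\pm$ the numbers of their jumps, which are Poisson with means
$\lambda_\pm$. The remaining part $X'$ has the same parameters $c_1,c_2,c_3$ as $X$.

If the tail of $X$ drops sharply over an interval of length $R$, then
large jumps of either sign contribute little to this tail.

\vskip5mm
{\bf Lemma 5.1.} {\sl If $p = \P\{X > \alpha\}$ is larger than
$q = \P\{X > \alpha + R\}$, then
$$
\P\{X > \alpha,\ n_+ + n_- \geq 1\} \leq \frac{2q}{(p-q)^2}.
$$}

{\bf Proof.} A Poisson variable $n$ with mean $\lambda$ satisfies
$\E\,n g(n) = \lambda\, \E\,g(n+1)$. Hence, if $\lambda_\pm > 0$ and $\xi_\pm$
is an additional independent jump of $Y_\pm$,
$$
\E\,n_\pm 1_{\{X > x\}} = \lambda_\pm\, \P\{X + \xi_\pm > x\}.
$$
Also, by Cauchy's inequality,
$$
\big|\E\,n_\pm 1_{\{X > x\}} - \lambda_\pm\, \P\{X > x\}\big| \leq
\sqrt{\lambda_\pm\, \P\{X > x\}}.
$$
For the plus sign and $x = \alpha + R$, these relations give
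$\lambda_+ p \leq \lambda_+ q + \sqrt{\lambda_+ q}$, that is,
$\lambda_+ \leq q/(p-q)^2$. For the minus sign and $x = \alpha$, they give
$$
\lambda_- p - \sqrt{\lambda_-} \leq \E\,n_- 1_{\{X > \alpha\}} \leq \lambda_- q.
$$
Thus $\lambda_- \leq 1/(p-q)^2$, and then
$\E\,n_- 1_{\{X > \alpha\}} \leq q/(p-q)^2$. The probability in question
does not exceed $\lambda_+ + \E\,n_- 1_{\{X > \alpha\}}$.
\qed

\vskip5mm
\section{{\bf Long Intervals and Laplace Transforms}}

\noindent
We can now obtain an a priori bound on $N$.

\vskip5mm
{\bf Proposition 6.1.} {\sl There are absolute constants $L_0$ and $c > 0$
with the following property. If $\alpha \geq 0$, $\beta \geq L_0(1+\alpha)$, and
$|F - \Phi| \leq e^{-\beta^2}$ on $[\alpha,\beta]$, then $N \leq e^{-c\beta^2}$.}

\vskip5mm
{\bf Proof.} All inequalities below are valid when $L_0$ is large enough.

\vskip2mm
{\bf Step 1: Truncation.} Apply Lemma 5.1 with $R = \beta/10$. Since
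$\bP(\alpha) \geq \varphi(\alpha+1)$ and $\bP(\alpha + R) \leq \frac{1}{2}\,e^{-R^2/2}$,
$$
p \geq e^{-\beta^2/1600}, \qquad q \leq e^{-\beta^2/200}, \qquad
\frac{2q}{(p-q)^2} \leq 8\,e^{-3\beta^2/800}.
$$
Put $\lambda = \lambda_+ + \lambda_-$, and introduce the measure
$$
\mu(\,\cdot\,) = \P\{X \in \cdot\,,\ n_+ = n_- = 0\} =
e^{-\lambda}\,\P\{X' \in \cdot\,\},
$$
with the tail function $T(x) = \mu((x,\infty))$. By the lemma,
\begin{equation}
|T(x) - \bP(x)| \leq e^{-\beta^2/300}, \quad \alpha \leq x \leq \beta. \tag{6.1}
\end{equation}

\vskip2mm
{\bf Step 2: The tail to the right of $\beta$.} Let $\theta = \beta/600$ and
$Q_r(x) = \int_{|y-x| \leq r} e^{\theta y}\,d\mu(y)$. Then
$$
Q_R(\alpha + R) \geq T(\alpha) - q \geq \frac{p}{2}.
$$
On the other hand, since $\frac{\beta}{2} - 3R > \alpha + R$,
$$
Q_{3R}(\beta/2) \leq e^{\theta \beta} q \leq e^{-\beta^2/300} < \frac{p}{2}.
$$
Lemma 2.3, applied to $X'$, implies that $Q_R(x) \leq Q_{3R}(\beta/2) \leq 1$
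for all $x > \beta/2$. Hence $\mu([x,x+2R]) \leq e^{-\theta x}$ for $x \geq \beta$.
Summing a geometric series, we get $T(x) \leq 2e^{-\theta x}$. The same bound
holds for $\bP$, so
\begin{equation}
|T(x) - \bP(x)| \leq 2e^{-\theta x}, \quad x \geq \beta. \tag{6.2}
\end{equation}

\vskip2mm
{\bf Step 3: Four values of the Laplace transform.} Let $0 < s \leq \theta/2$.
Using (6.1)--(6.2), and $|T - \bP| \leq 1$ on $(-\infty,\alpha)$, we have
$$
\Big|\int e^{sx}\,d\mu(x) - e^{s^2/2}\Big| \leq
s \int e^{sx}\,|T(x) - \bP(x)|\,dx \leq e^{s\alpha} + 3 \leq 4e^{s\alpha}.
$$
Put $\eta = \theta/8$ and $\kappa = e^{-\eta^2/4}$. We may assume that
$\eta \geq \max(4\alpha,10)$. Dividing by $e^{s^2/2}$, we see that the function
$U(s) = \log \E\,e^{sX'} - s^2/2$ satisfies
\begin{equation}
U(0) = 0, \qquad U(j\eta) = \lambda + O(\kappa), \quad j = 1,2,3,4. \tag{6.3}
\end{equation}
By the L\'evy--Khinchin formula,
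$$
U(4\eta) - 4U(3\eta) + 6U(2\eta) - 4U(\eta) + U(0) =
\int_{|y| \leq R} (e^{\eta y} - 1)^4\,d\nu(y).
$$
According to (6.3), the left-hand side is $-\lambda + O(\kappa)$. Therefore,
\begin{equation}
\lambda + \int_{|y| \leq R} (e^{\eta y} - 1)^4\,d\nu(y) = O(\kappa). \tag{6.4}
\end{equation}
Both terms are non-negative, and $|e^{\eta y} - 1| \geq \frac{1}{2} \min(|y|,1)$.
Hence $c_4 = O(\kappa)$.

\vskip2mm
{\bf Step 4: The remaining parameters.} Write
$$
U(s) = c_1 s + \frac{c_2}{2}\,s^2 + \frac{c_3}{6}\,s^3 +
\int_{|y| \leq R} r_s(y)\,d\nu(y),
$$
where $r_s(y) = e^{sy} - \sum_{j=0}^3 (sy)^j/j!$ for $|y| \leq 1$ and
$r_s(y) = e^{sy} - 1$ for $|y| > 1$. If $0 \leq s \leq 4\eta$, then
$$
|r_s(y)| \leq C\eta^3\,(e^{\eta y} - 1)^4.
$$
Indeed, for $|\eta y| \leq 1$ this follows from Taylor's formula. For
$|\eta y| > 1$, we have $|r_s(y)| \leq C\eta^3 \max(1,e^{4\eta y})$ and
$|e^{\eta y} - 1| \geq \frac{1}{2} \max(1,e^{\eta y})$.

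By (6.3)--(6.4), the cubic polynomial above is thus $O(\eta^3 \kappa)$ at
$s = \eta, 2\eta, 3\eta$. Solving this linear system for $c_j \eta^j$, we obtain
$N \leq C\eta^3 \kappa \leq e^{-\eta^2/5}$, where $\eta = \beta/4800$.
\qed

\vskip5mm
\section{{\bf The Interval $[-4,4]$}}

\noindent
The constant $L_0$ produced by this argument is large. For a central interval
one can do much better, by choosing explicit test functions.

\vskip5mm
{\bf Proposition 7.1.} {\sl If $|F - \Phi| \leq \Delta$ on $[-4,4]$, where
$0 \leq \Delta \leq 10^{-8}$, then $N \leq C\Delta$.}

\vskip5mm
In this section we use the variables $u = \frac{\sqrt{3}}{2}\,y$ and
$\tau = \frac{2}{\sqrt{3}}\,t$, so that $\tau u = ty$. With $w = e^{-u^2/2}$,
consider the following functions of $y$:
$$
G_1 = uw, \quad G_2 = \frac{1}{2}\,u^2 w, \quad G_3 = \frac{1}{8}\,u^3 w, \quad
G_4 = 1 - \Big(1 + \frac{u^2}{2}\Big)\,w.
$$
Put $M = \max_j |A(G_j)|$.

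\vskip5mm
{\bf Lemma 7.2.} {\sl We have $|D(t)| \leq M\,W(\tau)$, where
$W(\tau) = 6 + 6\tau^2 + \frac{1}{2}\,\tau^4$.}

\vskip5mm
{\bf Proof.} Put $e_n = e^{i\tau u} - \sum_{j < n} (i\tau u)^j/j!$.
Multiplying the identity $1 = G_4 + w + \frac{1}{2}\,u^2 w$ by $e_1$, we get
$$
e^{i\tau u} - 1 = i\tau\, G_1 - \tau^2\, G_2 -
\frac{4i}{3}\,(\tau^3 - 3\tau)\,G_3 + r, \qquad
r = e_1 G_4 + e_4 w + \frac{1}{2}\,e_2\, u^2 w.
$$
Since $G_4 = (e^{u^2/2} - 1 - \frac{u^2}{2})\,w \geq \frac{1}{8}\,u^4 w$,
$$
|r| \leq 2G_4 + \Big(\frac{\tau^4}{24} + \frac{\tau^2}{4}\Big)\,u^4 w \leq
\Big(2 + 2\tau^2 + \frac{\tau^4}{3}\Big)\,G_4.
$$
Applying (2.1) to $r$ and $G_4$, we conclude that
$$
|D(t)| \leq M\,\Big(|\tau| + \tau^2 + \frac{4}{3}\,|\tau^3 - 3\tau| +
2 + 2\tau^2 + \frac{\tau^4}{3}\Big).
$$
It remains to use $|\tau| \leq 1 + \frac{1}{4}\,\tau^2$ and
$|\tau^3 - 3\tau| \leq \max(2,|\tau|^3) \leq 2 + 2\tau^2 + \frac{1}{8}\,\tau^4$.
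\qed

\vskip5mm
{\bf Lemma 7.3.} {\sl Let $\ep = 4 \cdot 10^{-4}$. Under the assumption of
Proposition $7.1$, $|\rho(t) - f_0(t)| \leq \ep$ for $|t| \leq 8\pi$, and
$|\rho(t)| \leq \ep$ for $4\pi \leq |t| \leq 8\pi$.}

\vskip5mm
{\bf Proof.} We integrate by parts over $(-4,4]$ and bound the contribution
of the complement by its mass. As $\bP(4) < 3.17 \cdot 10^{-5}$, this gives
$$
|f(t) - f_0(t)| \leq 4\bP(4) + (4 + 8|t|)\,\Delta \leq
\delta \equiv 1.3 \cdot 10^{-4}, \quad |t| \leq 8\pi.
$$
If $f_0(t) \leq \delta$, which is the case for $|t| \geq 4\pi$, then
$|\rho| \leq 2\delta$ and $|\rho - f_0| \leq 3\delta$, by Lemma 2.1.
On the interval where $f_0 > \delta$, we have $e^D = 1 + \zeta$ with
$|\zeta| \leq \delta/f_0 < 1$. By continuity, $D$ is the principal value of
$\log(1 + \zeta)$ there. By the binomial series, for $0 \leq s \leq 1$,
$$
|e^{sD} - 1| \leq 1 - (1 - |\zeta|)^s \leq |\zeta|.
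$$
Hence $|\rho - f_0| \leq \delta$ on this interval.
\qed

\vskip5mm
{\bf Proof of Proposition 7.1.} Up to an additive constant,
$G_j = \int e^{i\tau u} P_j(\tau)\, \varphi(\tau)\,d\tau$, where
$$
P_1 = -i\tau, \quad P_2 = \frac{1 - \tau^2}{2}, \quad
P_3 = \frac{i\,(\tau^3 - 3\tau)}{8}, \quad P_4 = \frac{\tau^2 - 3}{2}.
$$
These polynomials are bounded in absolute value by
$V(\tau) = \frac{3}{2} + \frac{1}{2}\,\tau^2 + \frac{1}{128}\,\tau^4$. By (2.3),
\begin{equation}
A(G_j) = \int P_j(\tau)\, D(t)\, \varphi(\tau)\,d\tau. \tag{7.1}
\end{equation}

The sum of 16 independent random variables, uniformly distributed on
$[-\frac{1}{4},\frac{1}{4}]$, has a density of class $C^{14}$ supported on
$[-4,4]$, and the characteristic function
$$
\chi(t) = \Big(\frac{\sin s}{s}\Big)^{16}, \qquad s = \frac{t}{4}.
$$
The Fourier transform of $P_j(\tau) \chi(t)$ is a linear combination of this
density and of its first three derivatives. Integrating it with respect to
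$F - \Phi$ and using $f - f_0 = \rho D$, we obtain
\begin{equation}
\Big|\int P_j(\tau)\, D(t)\, \chi(t)\, \rho(t)\,d\tau\Big| \leq C\Delta. \tag{7.2}
\end{equation}
By (7.1)--(7.2) and Lemma 7.2,
\begin{equation}
M \leq C\Delta + M \int V W \omega\,d\tau, \qquad
\omega(\tau) = \frac{1}{\sqrt{2\pi}}\,\big|e^{-\tau^2/2} - \chi(t) \rho(t)\big|.
\tag{7.3}
\end{equation}
Let us show that the last integral is smaller than $0.8$.

By Euler's product for the sine, $\log(s/\sin s) - s^2/6$ is a power series in
$s^2$ with positive coefficients, convergent for $|s| < \pi$ and starting with
the term $s^4$. At $s = 2$ it equals $0.1215... < \frac{1}{8}$, so it does not
exceed $s^4/128$ for $|s| \leq 2$. It follows that
$$
\Big(1 - \frac{s^4}{8}\Big)\,e^{-t^2/6} \leq \chi(t) \leq e^{-t^2/6}, \quad
|t| \leq 4\pi,
$$
the left inequality being trivial for $|s| > 2$. Note that
$f_0(t)\, e^{-t^2/6} = e^{-\tau^2/2}$, $e^{-t^2/6} = e^{-\tau^2/8}$, and
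$s^4/8 \leq \tau^4/3600$. For $|t| > 4\pi$ we have $s^4/8 > 1$ and
$\chi(t) \leq s^{-16}$. Hence, by Lemma 7.3, on the whole real line
\begin{equation}
\omega(\tau) \leq \frac{\tau^4}{3600}\,\varphi(\tau) + \ep\,\varphi(\tau/2) +
\frac{|\rho(t)|}{\sqrt{2\pi}}\,\Big(\frac{4}{t}\Big)^{16}\, 1_{\{|t| > 4\pi\}}.
\tag{7.4}
\end{equation}
In addition,
$$
V(\tau) W(\tau) \leq \Pi(\tau) \equiv
9 + 12\,\tau^2 + 4\,\tau^4 + 0.3\,\tau^6 + 0.004\,\tau^8.
$$
The contributions of the first two terms in (7.4) are therefore at most
\begin{eqnarray*}
\frac{\E\,Z^4\, \Pi(Z)}{3600} & = &
\frac{27 + 180 + 420 + 283.5 + 41.58}{3600} \ < \ 0.27, \\
2\ep\,\E\,\Pi(2Z) & = & 2\ep\,(9 + 48 + 192 + 288 + 107.52) \ < \ 0.52.
\end{eqnarray*}
The third term is supported on $|\tau| > \tau_0 = 8\pi/\sqrt{3}$, where
$\Pi(\tau) \leq 0.006\,\tau^8$. For $a \geq 1$,
$$
\frac{1}{\sqrt{2\pi}} \int_{|\tau| > a\tau_0}
\Pi(\tau)\,\Big(\frac{4}{t}\Big)^{16} d\tau \leq
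\frac{0.012\,\tau_0^9}{7\sqrt{2\pi}\,\pi^{16}}\,a^{-7} < \frac{1}{4}\,a^{-7}.
$$
Using this with $a = 1$ and $a = 2$, together with Lemma 7.3 and
$|\rho| \leq 1$, we see that the third contribution is at most
$\frac{1}{4}\,(\ep + 2^{-7}) < 0.01$.

Thus, (7.3) gives $M \leq C\Delta + 0.8\,M$, so that $M \leq C\Delta$.
By Lemma 7.2, $|D(t)| \leq C\Delta\,(1 + t^4)$. It remains to insert this bound
in (4.1) and to apply (4.2) and Lemma 4.1 with $\alpha = 0$.
\qed

\vskip5mm
{\bf Remark 7.4.} The proof with $\Delta = 0$ only uses the equality of
the measures $dF$ and $d\Phi$ on $(-4,4)$. Thus, an infinitely divisible law
which has density $\varphi$ on this interval is standard normal.

\vskip5mm
\section{{\bf Bounds on the Kolmogorov Distance}}

\noindent
The Kolmogorov distance cannot be bounded by a multiple of $N$ alone.
For the normalized difference of two independent Poisson variables with
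the same large mean, it is of order $\sqrt{N}$, due to the atoms. We show that
such irregularities are always visible on a fixed interval.

\vskip5mm
{\bf Proposition 8.1.} {\sl If $|F - \Phi| \leq \Delta$ on $[\alpha,\alpha+1]$,
$\alpha \geq 0$, then
$$
\sup_{x \in \R}\, |F(x) - \Phi(x)| \leq C_\alpha\,(\Delta + N)
$$
with a constant depending on $\alpha$ only.}

\vskip5mm
We may assume that $h = N$ is positive and as small as we wish, depending
on $\alpha$. Let us first smooth the distribution. Write $X = b + X_0 + Y$,
where $Y$ collects the jumps of absolute value larger than 1. Then
$\E X_0 = 0$, $|b| \leq h$ and $\P\{Y \neq 0\} \leq h$. Hence the distribution
function $F_0$ of $X_0$ satisfies
$$
|(F_0 - \Phi)(x) - (F - \Phi)(x+b)| \leq 2h.
$$
Let $F_1$ be the distribution function of $X_1 = X_0 + hZ$, with $Z$
independent of $X_0$, and put
$$
u = F_1 - \Phi, \qquad S = \sup_x |u(x)|.
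$$
We have $u(x) = \E\,(F_0 - \Phi)(x - hZ) + O(h)$. If $S_0 = \sup |F_0 - \Phi|$,
then, by the monotonicity of $F_0$, one of the functions $\pm(F_0 - \Phi)$
is at least $S_0 - 3h$ on some interval of length $4h$. Evaluating $u$ at its
midpoint and using $\P\{|Z| < 2\} > 0.9$, we get $S \geq 0.8\,S_0 - Ch$. Thus,
\begin{equation}
\sup_\R |F - \Phi| \leq C\,(S + h), \qquad
|u| \leq \Delta + Ch \ \ {\rm on} \ \
\Big[\alpha + \frac{1}{4},\alpha + \frac{3}{4}\Big]. \tag{8.1}
\end{equation}

Until the end of this section, $f$, $D$ and $K$ refer to $X_1$. The measure $K$
is supported on $[-1,1]$, and
\begin{equation}
|K(\R) - 1| \leq 2h, \quad \Big|\int y\,dK\Big| \leq h, \quad
\int y^2\,dK \leq h, \quad K(\{0\}) \geq h^2. \tag{8.2}
\end{equation}
Put $\ell = \log(1/h)$ and
$$
m(t) = -\log |f(t)| = \int \frac{1 - \cos(ty)}{y^2}\,dK(y).
$$
The Fourier transform of $u$ satisfies $|\hat u(t)| = |f(t) - f_0(t)|/|t|$.

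\vskip5mm
{\bf Lemma 8.2.} {\sl We have
$$
\int \frac{|\hat u(t)|}{|t|}\,dt \leq C\big(h + \ell^{1/2} h^{1/4} S\big), \qquad
\int m(t)\,|\hat u(t)|\,dt \leq C\ell^2 h^{-1/4}\,(S + h).
$$}

{\bf Proof.} Since $\E\,e^{\pm X_1} \leq e^{K(\R)}$, we have
$|u(x)| \leq \min(S,Ce^{-|x|})$. By Plancherel's theorem,
\begin{equation}
\|\hat u\|_2 \leq C\ell^{1/2}\,(S+h). \tag{8.3}
\end{equation}
From (8.2) it follows that $|D(t)| \leq Ch\,(t^2 + t^4)$ and
$\frac{1}{2}\,h^2 t^2 \leq m(t) \leq t^2$ for all $t$, while
\begin{equation}
m(t) \geq \frac{1 - 2h}{2}\,t^2 - \frac{h}{24}\,t^4 \geq \frac{t^2}{4}
\quad {\rm for} \ \ |t| \leq h^{-1/2}. \tag{8.4}
\end{equation}
On the latter interval, $|f - f_0| \leq |D|\,e^{-t^2/4}$ by Lemma 2.1, so its
contribution to the first integral is $O(h)$. The remaining part is at most
$Ch^{1/4}\, \|\hat u\|_2$, by Cauchy's inequality. This proves the first bound.

For the second one, consider the set $\Omega = \{t: m(t) \leq 8\ell\}$. It is
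contained in $|t| \leq 4\ell^{1/2}/h$ and hence may be covered by
$C\ell^{1/2} h^{-1/2}$ intervals of length $h^{-1/2}$. If $s,t \in \Omega$
belong to one of them, then, by (8.4),
$$
\frac{(t-s)^2}{4} \leq m(t-s) \leq 2m(t) + 2m(s) \leq 32\,\ell.
$$
Thus, the Lebesgue measure of $\Omega$ is at most $C\ell h^{-1/2}$. By Cauchy's
inequality and (8.3), the integral over $\Omega$ satisfies the required bound.
Outside $\Omega$ we have $|t| \geq 1$ and $f_0 \leq e^{-m/2}$, so that
$$
m\,|\hat u| \leq 2m\,e^{-m/2} \leq Ce^{-m/4}\,e^{-m/8} \leq
Ch^2\,e^{-h^2 t^2/16}.
$$
The integral of the last function is $O(h)$.
\qed

\vskip5mm
Now put $\delta = h^{3/10}$ and introduce the one-sided difference operators
$$
\nabla_+ u(x) = \int_{|y| \leq \delta} \frac{u(x+|y|) - u(x)}{|y|}\,dK(y), \quad
\nabla_- u(x) = \int_{|y| \leq \delta} \frac{u(x) - u(x-|y|)}{|y|}\,dK(y).
$$

\vskip2mm
{\bf Lemma 8.3.} {\sl For both signs and all $x \in \R$,
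$$
|x u(x) + \nabla_\pm u(x)| \leq \gamma, \qquad \gamma = C\,(h + h^{1/30} S).
$$}

{\bf Proof.} Since $\E X_1 = 0$, the identity (2.4) reads
$$
xF_1(x) + \int \frac{F_1(x) - F_1(x-y)}{y}\,dK(y) = \int_{-\infty}^x F_1(y)\,dy.
$$
By (8.2) and Taylor's formula, $\Phi$ satisfies the same equation within $O(h)$.
Hence
\begin{equation}
xu(x) + \int \frac{u(x) - u(x-y)}{y}\,dK(y) =
\int_{-\infty}^x u(y)\,dy + O(h). \tag{8.5}
\end{equation}
As $u$ has total integral zero, the integral on the right decays exponentially
in $|x|$, and its Fourier transform has modulus $|\hat u(t)|/|t|$. By Fourier
inversion and Lemma 8.2, it is $O(h + \ell^{1/2} h^{1/4} S)$.

On the left, the region $|y| > \delta$ contributes at most
$2S\delta^{-3} \int y^2\,dK \leq 2h^{1/10} S$. For $0 < |y| \leq \delta$,
the integrand is either the forward or the backward difference quotient with
step $|y|$. These two quotients differ by
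$$
\frac{|u(x+y) - 2u(x) + u(x-y)|}{|y|} \leq
\frac{\delta}{\pi} \int \frac{1 - \cos(ty)}{y^2}\,|\hat u(t)|\,dt.
$$
Therefore, the integral over $|y| \leq \delta$ in (8.5) may be replaced with
either of $\nabla_\pm u(x)$, at the cost of an error not exceeding
$$
\frac{\delta}{\pi} \int m\,|\hat u|\,dt \leq C\ell^2 h^{1/20}\,(S+h).
$$
Collecting the errors, we arrive at the claim.
\qed

\vskip5mm
{\bf Proof of Proposition 8.1.} Put $\Lambda = 2\alpha + 4$, and let $x_0$ be
a point of maximum of $e^{\Lambda x}\,|u(x)|$ on $[-1,\alpha + \frac{3}{4}]$.
If $x_0 \geq \alpha + \frac{1}{2}$, then $|u(x_0)| \leq \Delta + Ch$, by (8.1).

Let $x_0 < \alpha + \frac{1}{2}$. Since Lemma 8.3 applies to $-u$ as well,
we may assume that $u(x_0) \geq 0$. Then
$u(x_0 + |y|) \leq e^{-\Lambda |y|}\,u(x_0)$ for $|y| \leq \delta \leq \frac{1}{4}$.
By (8.2), $K([-\delta,\delta]) \geq 1 - 2h - h^{2/5}$. Hence, for small $h$,
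$$
\nabla_+ u(x_0) \leq
-u(x_0) \int_{|y| \leq \delta} \frac{1 - e^{-\Lambda |y|}}{|y|}\,dK(y) \leq
-\frac{\Lambda}{2}\,u(x_0).
$$
Lemma 8.3 now gives $-\gamma \leq (x_0 - \frac{\Lambda}{2})\,u(x_0) \leq -u(x_0)$,
that is, $|u(x_0)| \leq \gamma$. In both cases,
\begin{equation}
\max_{|x| \leq 1/2} |u(x)| \leq e^{\Lambda(\alpha+2)}\,|u(x_0)| \leq
C_\alpha\,(\Delta + \gamma). \tag{8.6}
\end{equation}

Next, let $x_1$ be a point where $|u(x_1)| = S$, say $u(x_1) = S$. Then
$\nabla_- u(x_1) \geq 0$ and $\nabla_+ u(x_1) \leq 0$. Applying Lemma 8.3 with
$\nabla_-$ if $x_1 > \frac{1}{2}$, and with $\nabla_+$ if $x_1 < -\frac{1}{2}$,
we obtain $S \leq 2\gamma$. If $|x_1| \leq \frac{1}{2}$, we use (8.6). As a result,
$$
S \leq C_\alpha\,(\Delta + h + h^{1/30} S).
$$
For small $h$ the last term is absorbed by the left-hand side, and it remains
to recall (8.1).
\qed

\vskip5mm
\section{{\bf Proof of Theorems 1.1--1.3}}

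\noindent
The second assertion of Theorem 1.2 is Corollary 3.3. Its first assertion and
Theorem 1.1 are contained in Theorem 1.3, so we only need to prove (1.2).
Put $\Delta = \sup_I |F - \Phi|$.

Let $I = [-4,4]$. If $\Delta > 10^{-8}$, then (1.2) holds with the constant $10^8$.
Otherwise $N \leq C\Delta$ by Proposition 7.1, and we apply Proposition 8.1 with
$\alpha = 0$.

Now, let $I$ satisfy (1.1). We choose $L \geq 10$ so that
$$
L \geq 5L_0, \qquad c\,(L/5)^2 \geq C_0 + 1,
$$
where the constants are taken from Propositions 4.2 and 6.1. Replacing $X$ with
$-X$ and $I$ with $-I$ does not change the supremum of $|F - \Phi|$ over
the interior of the interval. So, we may assume that the midpoint of $I$ is
non-negative. Put $\alpha = d+1$ and $\beta = \max I - 1$. Then $[\alpha,\beta]$
lies in the interior of $I$, and
$$
\beta \geq \frac{|I|}{2} - 1 \geq \frac{L}{5}\,(1+\alpha).
$$
If $\Delta > e^{-\beta^2}$, then (1.2) holds with the constant $e^{\beta^2}$.
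Otherwise, by Proposition 6.1,
$$
N \leq e^{-c\beta^2} \leq \frac{1}{2}\,e^{-C_0(1+\alpha)^2}.
$$
Hence, Proposition 4.2 yields $N \leq 2e^{C_0(1+\alpha)^2} \Delta$, and (1.2)
follows from Proposition 8.1.
\qed

\vskip5mm
Note that Section 8 is not needed for the uniqueness statements, since
$\Delta = 0$ already gives $N = 0$.

\vskip5mm
\section{{\bf Central Limit Theorem on a Finite Interval}}

\noindent
To pass from infinitely divisible laws to sums, we use the two uniform limit
theorems of Kolmogorov \cite{K}, in the sharp forms due to Arak and to Zaitsev
and Arak. Both may be found in \cite{A-Z}.

\vskip2mm
$a)$ If $F_n$ is the distribution function of a sum of $n$ independent
identically distributed random variables, there is an infinitely divisible
$G$ such that $\sup_x |F_n(x) - G(x)| \leq Cn^{-2/3}$.

\vskip2mm
$b)$ If finitely many independent random variables $\xi_k$ satisfy
$\P\{|\xi_k| > \ep\} \leq \ep$ for some $0 < \ep < 1$, then the distribution
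of their sum is within L\'evy distance $C\ep\,(1 + \log\frac{1}{\ep})$ of
an infinitely divisible law.

\vskip5mm
{\bf Proof of Theorem 1.4.} One can choose $\ep_n \rightarrow 0$ so that
$\max_k \P\{|X_{nk}| > \ep_n\} \leq \ep_n$. By $b)$, there are infinitely
divisible distribution functions $G_n$ and numbers $\delta_n \rightarrow 0$ with
\begin{equation}
F_n(x - \delta_n) - \delta_n \leq G_n(x) \leq F_n(x + \delta_n) + \delta_n,
\quad x \in \R. \tag{10.1}
\end{equation}
By monotonicity, $F_n \rightarrow \Phi$ uniformly on the given interval
$I = [\alpha,\beta]$. Let $T_n$ be the increasing affine map of the real line
which takes $I$ onto $[\alpha + \delta_n,\beta - \delta_n]$. The distribution
functions $G_n \circ T_n$ are infinitely divisible, and by (10.1) they converge
to $\Phi$ uniformly on $I$. By Theorem 1.3, they do so on the whole line.
Since $T_n$ tends to the identity, $G_n$ converges weakly to $\Phi$, and then
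so does $F_n$, by (10.1).
\qed

\vskip5mm
The theorem fails for intervals with $|I| \leq \frac{1}{4}\,(1+d)$. Indeed,
one may fill the $n$-th row with $n$ independent copies of the $n$-th
convolution root of a distribution from Section 3.

Finally, let $F_n$ be the distribution function of
$$
Z_n = \frac{X_1 + \dots + X_n - a_n}{b_n},
$$
where the $X_k$ are independent and identically distributed, $a_n \in \R$, and
$b_n > 0$. Applying (1.2) to the distribution function $G$ from $a)$, together
with the triangle inequality, we obtain:

\vskip5mm
{\bf Theorem 10.1.} {\sl For any admissible interval $I$,
$$
\sup_{x \in \R}\, |F_n(x) - \Phi(x)| \, \leq \,
C_I\, \Big(\sup_{x \in I}\, |F_n(x) - \Phi(x)| + n^{-2/3}\Big),
$$
where the constant depends on $I$ only.}

\vskip5mm
Sets which determine the rate of convergence were studied by Hall \cite{H}
for a fixed distribution that is already known to obey the central limit
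theorem. Theorem 10.1 requires no such assumption, and it is uniform over
all distributions of $X_1$ and all normalizations.

\end{document}
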